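\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\bt}{\operatorname{bot}}
\newcommand{\dd}{\mathrm d}

\title[]{An analogue of Kneser's and Freiman's Theorems for infinite-dimensional subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study products $ST$ of subspaces of arbitrary dimension in a function field, or in any differential field, of characteristic zero. The size of $S$ is measured by its type $d(S)$, which for a subfield of a function field is the transcendence degree. Our main theorem says that every subspace can be replaced by a field: in a suitable extension there is a field $E$ with $d(E)=d(S)$ such that
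$$d(ET)\le d(ST)\quad\text{for all subspaces } T.$$
We deduce a Freiman theorem with optimal bounds for every value of the doubling, analogues of the Cauchy--Davenport and Vosper theorems, and a determination of the pairs of linear partial differential equations whose products of solutions satisfy a linear equation.
\end{abstract}

\maketitle

\section{Introduction}

A recurring principle of additive theory is that small sumsets are explained by subgroups. In a field extension $L/F$, sets become $F$-subspaces, the sumset becomes the span $ST$ of the products $st$, and subgroups become subfields. The first result of this kind is the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}, extended to inseparable extensions in \cite{BSZ2}. We shall need the following companion statement, due to Eliahou and Lecouvey \cite[Theorem 6.2]{EL}.

\begin{theorem}\label{thm:EL}
If $F$ is algebraically closed in $L$ and $S,T$ are non-zero subspaces of finite dimension, then $\dim ST\ge\min\{\dim L,\ \dim S+\dim T-1\}$.
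\end{theorem}

Bachoc, Serra and Z\'emor \cite{BSZ} opened the corresponding inverse theory by proving a linear Vosper theorem. For function fields, Freiman's $3k-4$ theorem was conjectured in \cite{BCZ} and proved by Couvreur and Z\'emor \cite{CZ}, and it was refined in \cite{TW}. Pl\"unnecke-type inequalities were obtained by Lecouvey \cite{Lec}.

These works concern subspaces of finite dimension, and their structure theorems require the doubling to be close to its minimum. A transcendental subfield, however, has infinite dimension. It is therefore natural to look for a theory in which subspaces and subfields are measured on one scale. We develop such a theory in characteristic zero, and find that it admits a structure theorem for every value of the doubling.

Let $L$ be a field of characteristic zero with commuting derivations $\partial_1,\dots,\partial_n$, and let $F$ be its field of constants. The guiding example is a function field in $n$ variables over $F$, with $F$ algebraically closed in $L$, and with the partial derivatives relative to a transcendence basis. For a non-zero $F$-subspace $S$, let $h_S(m)$ be the rank of the matrix $(\partial^\alpha s)_{|\alpha|\le m,\ s\in S}$. For large $m$ this is a polynomial,
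$$h_S(m)=e(S)\,\frac{m^{d(S)}}{d(S)!}+\cdots .$$
We call $d(S)$ the \emph{type} and $e(S)$ the \emph{multiplicity} of $S$. They are Kolchin's differential type and typical dimension \cite{Kol} of the closure of $S$. Three examples show what they measure.
\begin{itemize}
\item We have $d(S)=0$ if and only if $S$ has finite dimension, and then $e(S)=\dim S$.
\item If $E$ is an algebraically closed subfield of a function field (in the relative sense) and $S$ is an $E$-subspace of finite dimension, then $d(S)$ is the transcendence degree of $E$ and $e(S)=\dim_ES$.
\item If $S$ is spanned by the monomials $x^a$, $a\in A\subset\Z^n$, then $d(S)$ and $e(S)$ are the dimension and degree of the Zariski closure of $A$.
\end{itemize}
Given a subfield $E$, let $d(T|E)$ be the type of $T$ computed with only those combinations of the $\partial_i$ that vanish on $E$. Geometrically, it is the type of $T$ along the common level sets of the functions in $E$. We shall see that $d(ET)=d(E)+d(T|E)$. Our main result is the following.

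\begin{theorem}\label{thm:main}
Let $S$ be a non-zero subspace of $L$ of type $d$. There exist a differential field extension $K$ of $L$ and a subfield $E=F(\varphi_1,\dots,\varphi_d)$ of $K$, of type $d$, such that
$$h_{ET}(m)\le h_{ST}(m)$$
for every non-zero subspace $T$ of $L$ and every $m\ge0$. In particular,
\begin{equation}\label{eq:main}
d(ST)\ge d(S)+d(T|E).
\end{equation}
\end{theorem}

There is no hypothesis on $S$, and $E$ does not depend on $T$. The choice $T=S$ gives a Freiman theorem.

\begin{corollary}\label{cor:freiman}
If $d(S^2)\le d(S)+\gamma$, then there is a field $E$, in an extension of $L$, with
$$d(E)=d(S)\qquad\text{and}\qquad d(S|E)\le\gamma .$$
Conversely, the existence of such a field implies $d(S^k)\le d(S)+k\gamma$ for all $k\ge1$.
\end{corollary}

The type behaves like the logarithm of a cardinality, and $\gamma$ like the logarithm of a doubling constant. Corollary~\ref{cor:freiman} thus has the shape of the polynomial Freiman--Ruzsa theorem \cite{GGMT}, with exponent $1$. The bound $\gamma$ is attained by the monomials with exponents on a parabola, for which $d(S)=\gamma=1$: the converse statement rules out $d(S|E)=0$.

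When the type does not grow at all, the field can be found inside $L$.

\begin{theorem}\label{thm:cauchy}
Let $S,T$ be non-zero subspaces of $L$. Then $d(ST)\ge d(S)+1$, unless $ET$ has finite dimension over some subfield $E$ of $L$ with $d(E)\le d(S)$.
\end{theorem}

In the critical case the multiplicities satisfy a Cauchy--Davenport inequality. Equality occurs only for pairs that come from critical pairs of finite dimension, in the sense of \cite{BSZ}.

\begin{theorem}\label{thm:vosper}
Suppose that $d(ST)=d(S)=d(T)=d$. Then $L$ has a subfield $E$ of type $d$, algebraically closed in $L$, over which $ES$ and $ET$ have finite dimension, and
$$e(ST)\ \ge\ e(S)+\dim_EET-1\ \ge\ e(S)+e(T)-1 .$$
If $e(ST)=e(S)+e(T)-1$, then $ES$, $ET$ and $EST$ have dimensions $e(S)$, $e(T)$ and $e(ST)$ over $E$.
\end{theorem}

For instance, if $d(S^2)=d(S)$ and $e(S^2)=2e(S)-1\ge5$, then by \cite[Theorem 1]{CZ} the space $ES$ is a multiple of a Riemann--Roch space of genus zero over $E$.

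Solution spaces of linear partial differential equations are a natural source of subspaces of infinite dimension. The density of products of solutions has been studied since Calder\'on \cite{Cal}, notably under Ramm's name of ``property C'' \cite{Ramm}. We settle its formal version for all pairs of scalar operators.

\begin{corollary}\label{cor:pde}
Let $P,Q\in L[\partial_1,\dots,\partial_n]$ have positive order. Let $S,T\subset L$ be subspaces whose annihilators are the left ideals generated by $P$ and by $Q$. Then $ST$ is annihilated by a non-zero linear differential operator if and only if $P$ and $Q$ both lie in $L[\delta]$ for one vector field $\delta=\sum c_i\partial_i$.
\end{corollary}

The hypothesis holds for the full solution spaces in a differentially closed field. By the Cauchy--Kovalevskaya theorem, it also holds for the germs of analytic solutions at a point where the principal symbols are non-zero.

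The upper bound $d(ST)\le d(S)+d(T)$ is elementary, see Chyzak, Kauers and Salvy \cite{CKS}. For spaces spanned by monomials, the question concerns sums of algebraic varieties, and an inequality of the form \eqref{eq:main} follows from Terracini's lemma. The difficulty in general is that the equations satisfied by $S$ have variable coefficients and multiple characteristics. The conclusion of Theorem~\ref{thm:vosper} is in the spirit of Zilber's field theorem in model theory, which we do not use.

\subsection*{Methodology and overview of the proof of Theorem~\ref{thm:main}}
Multiplying $S$ by a non-zero element does not change any of the functions $h_{ST}$. We multiply it by a formal exponential $\exp(-\Phi)$, where
$$\Phi=\lambda\varphi+\lambda^{r_1}\psi_1+\dots+\lambda^{r_k}\psi_k,\qquad 1>r_1>\dots>r_k>0,$$
and let the parameter $\lambda$ tend to infinity. By semicontinuity, the limit $S_0$ satisfies $h_{S_0T}\le h_{ST}$ for all $T$. Replacing $\lambda$ by $\lambda+c$ does not change the limit, and this forces $\varphi S_0\subset S_0$. After $d$ such steps we reach a space that is stable under $d$ independent functions. These functions generate $E$.

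For a careless choice of $\Phi$ the limit is zero. Most of the work consists in choosing $\Phi$ so that the type is preserved. We find its terms one at a time by a Newton polygon procedure, solving at each step a system of Hamilton--Jacobi equations which is compatible by Gabber's theorem \cite{Gab}.

Several ingredients have classical models. Limits of translates are H\"ormander's localizations at infinity \cite[\S10.2]{Hor} when the coefficients are constant. The principle that such a limit acquires a stabilizer appears in the work of Peterzil and Steinhorn \cite{PS}. The construction of $\Phi$ follows the pattern of the Levelt--Turrittin theorem \cite{Lev}, and Lemma~\ref{lem:fan} is a one-parameter Gr\"obner fan argument as in \cite{SST}.

Section~\ref{sec:type} collects basic facts about the type. Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to the creation of a single multiplier. Section~\ref{sec:limit} studies limits of translates, and Section~\ref{sec:phase} constructs $\Phi$ and completes the proof. Theorems~\ref{thm:cauchy} and~\ref{thm:vosper} and Corollary~\ref{cor:pde} are proved in Section~\ref{sec:critical}. Section~\ref{sec:comments} discusses what remains open.

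\section{The type of a subspace}\label{sec:type}

For a differential field $K$, let $D=D_K=K[\partial_1,\dots,\partial_n]$ be the ring of linear differential operators, and let $D_{\le m}$ be the space of those of order at most $m$. All ideals of $D$ are left ideals. For an ideal $I$ we set
$$I_{\le m}=I\cap D_{\le m},\qquad h_I(m)=\dim_KD_{\le m}/I_{\le m}.$$
The principal symbols of the elements of $I$ span a homogeneous ideal $\sigma(I)$ of $K[\xi]=K[\xi_1,\dots,\xi_n]$, and $h_I$ is its cumulative Hilbert function. For $I\ne D$ we write $d(I)$ and $e(I)$ for the dimension and degree of $K[\xi]/\sigma(I)$.

If $I(S)$ is the annihilator of $S$, then $h_{I(S)}=h_S$. For a subset $T$ of $K$, define the ideal
$$(I:T)=\{P\in D:\ Pt\in I\text{ for all }t\in T\},$$
where $Pt$ is the product in $D$. Then $I(ST)=(I(S):T)$. We call $g\in K$ a \emph{multiplier} of $I$ if $Ig\subset I$.

These notions are compatible with extensions of $K$, and we extend ideals to larger fields without changing notation. We write $\dd g=(\partial_1g,\dots,\partial_ng)$. The following facts are standard, see \cite{Kol}.
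\begin{enumerate}
\item[(i)] By the Leibniz rule, $h_{gS}=h_S$ for $g\ne0$, and $h_{ST}\le h_Sh_T$.
\item[(ii)] By the Wronskian criterion, $\sup_mh_S(m)$ is the dimension of the span of $S$ over the constants.
\item[(iii)] The class of $1$ in the fraction field of $\operatorname{Sym}_K(D/I)$ is annihilated exactly by $I$. Hence a proper ideal has a non-zero solution in an extension of $K$. In a differentially closed field, every ideal is the annihilator of its solution space.
\end{enumerate}

Now let $\varphi_1,\dots,\varphi_r\in K$ have linearly independent differentials. Complete these differentials to a basis of $K^n$ by standard basis vectors, and let $\delta_1,\dots,\delta_n$ be the dual basis of $\bigoplus K\partial_i$. The $\delta_i$ commute, since they are dual to a basis of closed forms. Set
$$D''=K[\delta_{r+1},\dots,\delta_n].$$
This ring depends only on the span of the $\dd\varphi_j$. Every operator is uniquely of the form
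\begin{equation}\label{eq:decomp}
P=\sum_{\beta\in\N^r}\delta^\beta P_\beta,\qquad P_\beta\in D'',
\end{equation}
and its order is the maximum of $|\beta|+\operatorname{ord}P_\beta$.

\begin{lemma}\label{lem:stable}
If $\varphi_1,\dots,\varphi_r$ are multipliers of $I$, then $I=\bigoplus_\beta\delta^\beta(I\cap D'')$.
\end{lemma}

\begin{proof}
If $P\in I$, then $[P,\varphi_j]=\sum_\beta\beta_j\delta^{\beta-e_j}P_\beta$ belongs to $I$. Choose $\beta$ with $P_\beta\neq0$ and $|\beta|$ maximal. Taking $\beta_j$ commutators with $\varphi_j$ for each $j$ gives $\beta!\,P_\beta\in I$. We subtract $\delta^\beta P_\beta$ from $P$ and repeat.
\end{proof}

Given a subfield $E$ of $K$, choose $\varphi_1,\dots,\varphi_r\in E$ whose differentials form a basis of the span of $\dd E$. Then $\delta_{r+1},\dots,\delta_n$ vanish on $E$. Let $h''_T$ be the function $h_T$ computed with these derivations only. Its degree and normalized leading coefficient are denoted by $d(T|E)$ and $e(T|E)$.

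\begin{lemma}\label{lem:ET}
We have $d(E)=r$, $\ d(ET)=r+d(T|E)$ and $e(ET)=e(T|E)$.
\end{lemma}

\begin{proof}
The $\varphi_j$ are multipliers of $I(ET)$, and $I(ET)\cap D''$ is the annihilator of $T$ in $D''$. By Lemma~\ref{lem:stable},
$$h_{ET}(m)=\sum_{\beta\in\N^r,\ |\beta|\le m}h''_T(m-|\beta|).$$
This gives the last two formulas. The first is the case $T=F$.
\end{proof}

By (ii), $d(T|E)=0$ means that $T$ spans a space of finite dimension over the field of constants of $\delta_{r+1},\dots,\delta_n$. That dimension is then $e(T|E)$.

\section{Deriving Theorem~\ref{thm:main} from the existence of one multiplier}\label{sec:reduction}

The following proposition is proved in the next two sections.

\begin{proposition}\label{prop:key}
Let $I\subset D_L$ be a proper ideal of type $d\ge1$, and let $V\subset L^n$ be a subspace of dimension less than $d$. There exist an extension $K$ of $L$, an element $\varphi\in K$ and a proper ideal $I_0\subset D_K$ such that:
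\begin{enumerate}
\item[(a)] $d(I_0)=d$;
\item[(b)] $h_{(I_0:T)}\le h_{(I:T)}$ for every subset $T$ of $L$;
\item[(c)] $\varphi$ is a multiplier of $I_0$, and so is every multiplier of $I$ in $L$;
\item[(d)] $\dd\varphi$ is a zero of $\sigma(I)$, and $\dd\varphi\notin KV$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Starting from $I(S)$, apply Proposition~\ref{prop:key} $d$ times. At each step let $V$ be the span of the differentials of the elements $\varphi$ already obtained. We get a proper ideal $I^*$ and multipliers $\varphi_1,\dots,\varphi_d$ of $I^*$ with independent differentials, such that
$$h_{(I^*:T)}\le h_{ST}\quad\text{for all subspaces }T\text{ of }L.$$

Let $s\ne0$ be a solution of $I^*$ in a further extension, and let $G=F[\varphi_1,\dots,\varphi_d]$. The ideal $I^*$ annihilates $sG$, so $(I^*:T)$ annihilates $sGT$. Hence $h_{GT}=h_{sGT}\le h_{ST}$.

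Let $E$ be the fraction field of $G$. The rank $h_{ET}(m)$ is attained on finitely many elements of $ET$, and a common denominator moves them into $GT$. So $h_{ET}=h_{GT}$ by (i). Lemma~\ref{lem:ET} gives $d(E)=d$ and \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:freiman}]
The first statement is \eqref{eq:main} with $T=S$. For the second, (i) and Lemma~\ref{lem:ET} give $d(S^k)\le d(ES^k)\le d(E)+k\,d(S|E)$.
\end{proof}

The same argument gives the Pl\"unnecke--Ruzsa inequality
$$d(T_1\cdots T_k)\le d(S)+\sum_{i}\bigl(d(ST_i)-d(S)\bigr).$$

\section{Limits of translates}\label{sec:limit}

Let $\lambda$ be a central variable and let $\cA=\bigoplus_{q\in\Q}\lambda^qD_K$. For $\Phi\in K[\lambda^\Q]$, let $\tau_\Phi$ be the automorphism of $\cA$ which fixes $K[\lambda^\Q]$ and sends $\partial_i$ to $\partial_i+\partial_i\Phi$. Formally, it is conjugation by $\exp\Phi$. Given an ideal $I\subset D_K$, we set
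$$\cI=\cI_\Phi=\tau_\Phi(\cA I).$$

For a rational number $\rho\ge0$, give the term $a\lambda^q\partial^\alpha$ the weight $q+\rho|\alpha|$. The \emph{initial form} $\ini_\rho P$ of $P\in\cA$ is the sum of its terms of largest weight, with $\lambda$ replaced by $1$. For $\rho>0$, commutators lower the weight, and we regard $\ini_\rho P$ as an element of $K[\xi]$. For $\rho=0$, it is the leading coefficient of $P$ with respect to $\lambda$, an element of $D_K$.

The initial forms of the elements of $\cI$, together with $0$, form an ideal $\ini_\rho\cI$ of $K[\xi]$ or of $D_K$. The limit that interests us is
$$I_0=\ini_0\cI_\Phi .$$
Two observations follow directly from the definitions. For $\rho>0$ and $\psi\in K$,
\begin{equation}\label{eq:shift}
\ini_\rho\cI_0=\sigma(I)\ \text{ when }\Phi=0,\qquad
\ini_\rho\cI_{\Phi+\lambda^\rho\psi}=\{f(\xi+\dd\psi):\ f\in\ini_\rho\cI_\Phi\}.
\end{equation}

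Suppose that the exponents of $\Phi$ lie in $\frac1N\Z$, and let $\cI^{(N)}$ be the set of elements of $\cI$ whose exponents lie in $\frac1N\Z$. Then $\cI$ is a direct sum of translates $\lambda^q\cI^{(N)}$. Therefore $\ini_\rho\cI$ is spanned by the initial forms of the elements of $\cI^{(N)}$.

\begin{lemma}\label{lem:symmetry}
If $\rho>0$ and $\rho\notin\frac1N\Z$, then $\ini_\rho\cI$ is invariant under $\xi\mapsto\zeta\xi$ for some root of unity $\zeta\ne1$, provided that $K$ is algebraically closed.
\end{lemma}

\begin{proof}
Let $b>1$ be the order of $\rho$ in $\Q/\frac1N\Z$. The monomials in the initial form of an element of $\cI^{(N)}$ all have the same degree modulo $b$. So any primitive $b$-th root of unity will do.
\end{proof}

For a space $\mathfrak a$ of polynomials, let $\tp\mathfrak a$ and $\bt\mathfrak a$ be the spans of the homogeneous parts of highest and of lowest degree of its elements. When $\mathfrak a$ is an ideal, $\tp\mathfrak a$ has the same dimension and degree as $\mathfrak a$, while $\bt\mathfrak a$ defines the tangent cone at the origin. For an ideal of $D_K$, $\tp$ means $\sigma$.

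Let $U^m_\rho$ be the space of initial forms of the elements of $\cI$ of order at most $m$.

\begin{lemma}\label{lem:fan}
We have $\dim_KU^m_\rho=\dim_KI_{\le m}$ for all $m$ and $\rho\geq0$. Moreover, there is a finite set $R_\Phi$ of positive rational numbers such that
$$\tp(\ini_r\cI)=\bt(\ini_{r'}\cI)$$
whenever $0\le r<r'$ are rational and the open interval $(r,r')$ does not meet $R_\Phi$.
\end{lemma}

\begin{proof}
The elements of $\cI$ of order at most $m$ form a free direct summand, of rank $\dim I_{\le m}$, of the free module with basis $(\partial^\alpha)_{|\alpha|\le m}$. Choose $N$ so that $\frac1N\Z$ contains $\rho$ and the exponents of $\Phi$, and put $u=\lambda^{-1/N}$. The elements of $\cI^{(N)}$ of order at most $m$ and weight at most $0$ form a saturated $K[u]$-submodule of the free module with basis $(\lambda^{-\rho|\alpha|}\partial^\alpha)$. Its reduction modulo $u$ is $U_\rho^m$. This proves the first statement.

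It also describes the Pl\"ucker coordinates of $U^m_\rho$. Let $p_B\in K[\lambda^\Q]$ be those of the direct summand, indexed by sets $B$ of multi-indices. One keeps the leading coefficients of those $p_B$ for which
$$\deg_\lambda p_B+\rho\sum_{\alpha\in B}|\alpha|$$
is largest, and replaces the others by zero. There are finitely many of these affine functions of $\rho$. Hence, for fixed $m$, the space $U^m_\rho$ is locally constant outside a finite set of rational numbers. It equals $\tp U^m_r$ for $\rho$ slightly larger than $r$, and $\bt U^m_r$ for $\rho$ slightly smaller than $r$.

It remains to make this uniform in $m$. For $\rho>0$ we have $U_\rho^m\subset U_\rho^{m+1}$ and $\xi_iU_\rho^m\subset U_\rho^{m+1}$. So, after homogenization, the $U^m_\rho$ are the graded pieces of an ideal in $n+1$ variables, whose Hilbert function does not depend on $\rho$. By Macaulay's theorem, the degrees of the minimal generators of a homogeneous ideal are bounded in terms of its Hilbert function. Thus there is an $m_0$ such that $U^{m_0}_\rho$ determines $U^m_\rho$ for all $m\ge m_0$ and all $\rho>0$.

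Let $R_\Phi$ be the finite set attached to $m_0$. For every $m\ge m_0$, the space $U^m_\rho$ is constant on $(r,r')$, so it equals both $\tp U^m_r$ and $\bt U^m_{r'}$. We conclude by taking the union over $m$.
\end{proof}

The first statement also shows that initial ideals commute with extensions of $K$. We can now establish two of the four properties in Proposition~\ref{prop:key}.

\begin{lemma}\label{lem:limit}
Let $\Phi=\lambda\varphi+(\text{terms of degree}<1)$. Then $I_0=\ini_0\cI_\Phi$ satisfies \textup{(b)} and \textup{(c)}.
\end{lemma}

\begin{proof}
Right multiplication by an element of $K$ commutes with $\tau_\Phi$ and with taking the leading coefficient in $\lambda$. So every multiplier of $I$ is a multiplier of $I_0$. For the same reason,
$$\ini_0\tau_\Phi\bigl(\cA\,(I:T)\bigr)\subset(I_0:T).$$
By Lemma~\ref{lem:fan} applied to $(I:T)$, the left-hand side contains at least $\dim(I:T)_{\le m}$ independent operators of order at most $m$. This gives (b).

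Let $\theta$ be the derivation $\dd/\dd\lambda$ of $\cA$. It preserves $\cA I$. One checks on generators that
$$\theta(\tau_\Phi P)=\tau_\Phi(\theta P)+[\tau_\Phi P,\ \theta\Phi].$$
Hence $[Q,\theta\Phi]-\theta Q\in\cI$ for every $Q\in\cI$.

Given $Q_0\in I_0$, choose $Q=Q_0+(\text{terms of negative degree})$ in $\cI$. We have $\theta\Phi=\varphi+(\text{terms of negative degree})$, and $\theta Q$ has negative degree. So $[Q,\theta\Phi]-\theta Q$ has degree at most $0$, and its coefficient of degree $0$ is $[Q_0,\varphi]$. Therefore $[Q_0,\varphi]\in I_0$, and $Q_0\varphi\in I_0$.
\end{proof}

\section{The choice of the phase}\label{sec:phase}

\subsection{Involutivity}
The ring $K[\xi]$ carries the Poisson bracket
$$\{f,g\}=\sum_i\Bigl(\frac{\partial f}{\partial\xi_i}\,\partial_ig-\partial_if\,\frac{\partial g}{\partial\xi_i}\Bigr),$$
where $\partial_i$ acts on the coefficients. We use Gabber's theorem in the following form.

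\begin{theorem}[\cite{Gab}]\label{thm:gabber}
Let $A$ be an algebra over $\Lambda=\Q[\varepsilon]/(\varepsilon^2)$, and let $M$ be a finitely generated $A$-module, both free over $\Lambda$. Suppose that $A/\varepsilon A$ is commutative and noetherian. Then the radical of the annihilator of $M/\varepsilon M$ in $A/\varepsilon A$ is closed under the bracket defined by $[a,b]=\varepsilon\{a,b\}$.
\end{theorem}

\begin{lemma}\label{lem:involutive}
For $\rho>0$, the radical of $\ini_\rho\cI$ and each of its minimal primes are closed under the Poisson bracket.
\end{lemma}

\begin{proof}
Take $N$ and $u$ as in the proof of Lemma~\ref{lem:fan}, and let $\varepsilon=\lambda^{-\rho}$, which is a power of $u$. Let $A^\circ$ be the ring generated by $K[u]$ and the $\varepsilon\partial_i$. It consists of the operators of weight at most $0$ with exponents in $\frac1N\Z$.

The module $M^\circ=A^\circ/(A^\circ\cap\cI)$ has no $\varepsilon$-torsion, and $A^\circ/\varepsilon A^\circ=(K[u]/(\varepsilon))[\xi]$ is commutative and noetherian. So Theorem~\ref{thm:gabber} applies to $A^\circ/\varepsilon^2A^\circ$ and $M^\circ/\varepsilon^2M^\circ$. The resulting radical contains the central element $u$. Modulo $u$, it is the radical of $\ini_\rho\cI$, and the bracket is the Poisson bracket.

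Let $\pp$ be a minimal prime and $f,g\in\pp$. Choose $v\notin\pp$ lying in all the other minimal primes. Then $\{vf,vg\}\in\pp$, and $\{vf,vg\}\equiv v^2\{f,g\}$ modulo $\pp$. Hence $\{f,g\}\in\pp$.
\end{proof}

The next lemma is Jacobi's classical integration theorem, in algebraic form.

\begin{lemma}\label{lem:HJ}
Let $\pp\subset K[\xi]$ be a prime ideal closed under the Poisson bracket. Some differential extension of $K$ contains an element $\psi$ such that $\dd\psi$ is a generic zero of $\pp$ over $K$.
\end{lemma}

\begin{proof}
Let $K_1$ be the fraction field of $K[\xi]/\pp$. Number the variables so that $\xi_1,\dots,\xi_d$ is a transcendence basis of $K_1$ over $K$, and let $a_j$ be the class of $\xi_j$ for $j>d$. Below, $l$ runs over $1,\dots,d$ and $j,k$ over $d+1,\dots,n$. Extend the $\partial_i$ to $K_1$ by $\partial_i\xi_l=0$.

Let $f_j\in\pp$ be the minimal polynomial of $a_j$ over $K(\xi_1,\dots,\xi_d)$, with denominators cleared. Divide the relation $\{f_j,f_k\}=0$ in $K_1$ by $(\partial f_j/\partial\xi_j)(\partial f_k/\partial\xi_k)$. Implicit differentiation gives
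\begin{equation}\label{eq:jacobi}
\partial_ja_k-\partial_ka_j+\sum_l\Bigl(\frac{\partial a_k}{\partial\xi_l}\,\partial_la_j-\frac{\partial a_j}{\partial\xi_l}\,\partial_la_k\Bigr)=0 .
\end{equation}

Put $p_{e_l}=\xi_l$, and adjoin to $K_1$ indeterminates $p_\alpha$ for $\alpha\in\N^d$ with $|\alpha|\ge2$. Define derivations $\nabla_i$, extending the $\partial_i$ on $K$, by
$$\nabla_lp_\alpha=p_{\alpha+e_l},\qquad \nabla_jp_\alpha=\nabla^\alpha a_j .$$
The $\nabla_l$ commute with each other and with the $\nabla_j$. In the expansion of $\nabla_ja_k-\nabla_ka_j$, the terms containing some $p_\alpha$ with $|\alpha|=2$ cancel by symmetry, and the remaining terms vanish by \eqref{eq:jacobi}. Hence
$$[\nabla_j,\nabla_k]\,p_\alpha=\nabla^\alpha(\nabla_ja_k-\nabla_ka_j)=0,$$
and all the $\nabla_i$ commute. The form $(\xi_1,\dots,\xi_d,a_{d+1},\dots,a_n)$ is closed, so we may adjoin a primitive $\psi$ of it.
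\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
In view of Lemma~\ref{lem:limit}, it suffices to find $\Phi$ for which (a) and (d) hold. We enlarge $K$ finitely many times, and keep it algebraically closed.

We use the following standard facts. Let $Y$ be a subscheme of affine space of dimension $d$, and let $\mu_C$ be the multiplicity of a $d$-dimensional component $C$. Then $\deg Y=\sum_C\mu_C\deg C$. At a smooth point of $C$ lying on no other $d$-dimensional component, the tangent cone of $Y$ has dimension $d$ and degree $\mu_C$.

Let $0<r\le1$. Call a pair $(\Phi,r)$ \emph{admissible of multiplicity $\mu$} if all the exponents of $\Phi$ lie in $[r,1]$ and $\bt(\ini_r\cI_\Phi)$ has dimension $d$ and degree $\mu$.

To begin, choose a $d$-dimensional component $C$ of the scheme defined by $\sigma(I)$. By \eqref{eq:shift} and Lemmas~\ref{lem:involutive} and~\ref{lem:HJ}, there is an element $\varphi$ such that $\dd\varphi$ is a generic point of $C$. Since $\dim V<d$, property (d) holds. By \eqref{eq:shift} again, the pair $(\lambda\varphi,1)$ is admissible of multiplicity $\mu_C$.

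Now let $(\Phi,r')$ be admissible of multiplicity $\mu$. Let $r$ be the largest element of $R_\Phi\cup\{0\}$ which is less than $r'$. By Lemma~\ref{lem:fan}, the ideal $\tp(\ini_r\cI_\Phi)$ has dimension $d$ and degree $\mu$.

If $r=0$, this says that $d(I_0)=d$ and $e(I_0)=\mu$, and we stop. Otherwise $\ini_r\cI_\Phi$ defines a scheme $Y$ of dimension $d$ and degree $\mu$, and there are two cases.

\smallskip
\noindent\emph{Case 1: the only $d$-dimensional component of $Y$ is a linear subspace through the origin.} Then $(\Phi,r)$ is admissible of multiplicity $\mu$, and we continue with this pair.

\smallskip
\noindent\emph{Case 2: otherwise.} Choose a $d$-dimensional component $C$ of $Y$. By Lemmas~\ref{lem:involutive} and~\ref{lem:HJ}, there is an element $\psi$ such that $\dd\psi$ is a generic point of $C$. By \eqref{eq:shift}, the pair $(\Phi+\lambda^r\psi,\ r)$ is admissible of multiplicity $\mu_C\le\mu$. We continue with this pair.

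\smallskip
We claim that the procedure stops. Suppose that it does not. Each $R_\Phi$ is finite, so Case 2 occurs infinitely often. The multiplicity is a non-increasing positive integer, so it is constant from some point on. At that point, choose $N$ so that the exponents of $\Phi$ lie in $\frac1N\Z$.

At the next occurrence of Case 2 we have $\mu_C=\mu$. So $C$ is the only $d$-dimensional component of $Y$, and it has degree $1$. It is therefore an affine subspace, and it misses the origin because we are not in Case 1. Such a subspace is not invariant under any homothety $\xi\mapsto\zeta\xi$ with $\zeta\ne1$. By Lemma~\ref{lem:symmetry}, $r\in\frac1N\Z$, so the exponents of the new $\Phi$ still lie in $\frac1N\Z$.

Repeating this argument, we obtain an infinite strictly decreasing sequence of positive elements of $\frac1N\Z$, which is absurd. This proves Proposition~\ref{prop:key}, and with it Theorem~\ref{thm:main}.\qed

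\section{Critical pairs}\label{sec:critical}

We first bring the field of Theorem~\ref{thm:main} down to $L$ when the type does not grow.

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
Suppose that $d(ST)=d(S)=d$. Let $E'\subset K$ be the field given by Theorem~\ref{thm:main}, so that $d(T|E')=0$. Let $\cF$ be the span of the derivations $\delta_{d+1},\dots,\delta_n$ attached to $E'$. Each of these $\delta_j$ has a monic polynomial, with coefficients in $K$, that annihilates $T$.

Let $\cG$ be the smallest $L$-subspace of $\bigoplus L\partial_i$ which is closed under Lie brackets and satisfies $\cF\subset K\cG$. A basis of $\cG$ in reduced echelon form consists of commuting derivations. Regard $L$ as a differential field for these derivations. Let $J$ be the annihilator of $T$ in the corresponding ring of operators, and let $\mathfrak r\subset\operatorname{Sym}_L\cG$ be the radical of $\sigma(J)$.

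Some power of each $\delta_j$ lies in $K\sigma(J)$. In characteristic zero, the radical of $K\sigma(J)$ is $K\mathfrak r$. Hence $\cF\subset K(\mathfrak r\cap\cG)$. The Poisson bracket of linear forms is the Lie bracket, so $\mathfrak r\cap\cG$ is closed under Lie brackets, by Lemma~\ref{lem:involutive} with $\Phi=0$. The minimality of $\cG$ now gives $\cG\subset\mathfrak r$, which means that $J$ has finite codimension.

By (ii), $T$ spans a space of finite dimension over the field $E$ of constants of $\cG$ in $L$. Finally, $d(E)\le n-\dim\cG\le d$.
\end{proof}

For the multiplicities we need a more precise form of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:mult}
Let $E\subset L$ be a subfield with $d(E)=d(S)=d$ and $d(S|E)=0$. Let $\widehat E$ be the field of constants of the derivations $\delta_{d+1},\dots,\delta_n$ attached to $E$, in a suitable differentially closed extension of $L$. There is an $\widehat E$-subspace $S_0\subset\widehat ES$ of dimension $e(S)$ such that $h_{S_0T}\le h_{ST}$ for all subspaces $T$ of $L$.
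\end{lemma}

\begin{proof}
Let $W$ be the span of $\dd E$, and let $I'=I(ES)$. By Lemma~\ref{lem:stable}, $I'$ is generated by $J'=I'\cap D''$, which has finite codimension in $D''$. So the zero set of $\sigma(I')$ is contained in $W$.

Apply the construction of Section~\ref{sec:phase} to any ideal $I\supset I'$ of type $d$. The first component chosen is $W$, with multiplicity $e(I)$. Since $\dd\varphi\in W$, the automorphism $\tau_{\lambda\varphi}$ fixes $D''$ pointwise. Hence $\cI_{\lambda\varphi}\supset\cA I'$, and every scheme $Y$ met in the construction is supported in $W$. Only Case 1 occurs, and we obtain $e(I_0)=e(I)$ and $I_0\supset I'$.

Consequently, the ideal $I^*$ of Section~\ref{sec:reduction} contains $I'$ and has type $d$ and multiplicity $e(S)$. It has multipliers whose differentials span $W$, so it is generated by $I^*\cap D''$, by Lemma~\ref{lem:stable}.

Its solution space $S_0$ is therefore an $\widehat E$-space, and $I(S_0)=I^*$ by (iii). Lemma~\ref{lem:ET} gives $\dim_{\widehat E}S_0=e(S)$. The elements of $S_0$ are annihilated by $J'$, so they lie in $\widehat ES$ by (ii). Finally, $h_{S_0T}=h_{(I^*:T)}\le h_{ST}$.
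\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vosper}]
Exchange the roles of $S$ and $T$ in the proof of Theorem~\ref{thm:cauchy}. We obtain a space $\cG$ of derivations with $n-\dim\cG\le d$, such that $ES$ has finite dimension over the field $E$ of constants of $\cG$. Then
$$d=d(S)\le d(ES)=d(E)\le n-\dim\cG\le d .$$
So $d(E)=d$, and $\cG$ is the span of the derivations $\delta_{d+1},\dots,\delta_n$ attached to $E$. A field of constants is algebraically closed in the ambient field. This applies to both $E$ and $\widehat E$.

Let $S_0$ be given by Lemma~\ref{lem:mult}. The $\widehat E$-space $S_0T$ has type $d$. By Lemma~\ref{lem:ET}, it has finite dimension, equal to $e(S_0T)\le e(ST)$. So $\widehat ET$ has finite dimension, and this dimension equals $\dim_EET$ by (ii). Theorem~\ref{thm:EL} over $\widehat E$ gives
$$e(ST)\ge\dim_{\widehat E}S_0T\ge e(S)+\dim_EET-1 .$$
(If $d=n$, all these dimensions equal $1$.) Moreover, $\dim_EET=e(ET)\ge e(T)$.

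If $e(ST)=e(S)+e(T)-1$, it follows that $\dim_EET=e(T)$. By symmetry, $\dim_EES=e(S)$. Then $S_0=\widehat ES$, and
$$\dim_EEST=\dim_{\widehat E}S_0T\le e(ST)\le e(EST)=\dim_EEST .\qedhere$$
\end{proof}

The first inequality of Theorem~\ref{thm:vosper} can be an equality when the second is strict. For $S=T=\{f(x)+yf'(x):f\in F[x]\}$ we have $E=F(x)$, $e(S)=1$, $\dim_EES=2$ and $e(S^2)=2$.

\begin{proof}[Proof of Corollary~\ref{cor:pde}]
If $P,Q\in L[\delta]$, then $S$ and $T$ span spaces of finite dimension over the constants of $\delta$. So does $ST$, which is therefore annihilated by a non-zero element of $L[\delta]$.

Conversely, suppose that $I(ST)\ne0$. Then $d(ST)=d(S)=d(T)=n-1$. Let $E$ be given by Theorem~\ref{thm:vosper}, and let $\delta=\delta_n$ be the derivation attached to it. Some non-zero element of $L[\delta]$ annihilates $S$, so it has the form $P'P$.

Grade the operators by the largest $|\beta|$ that occurs in \eqref{eq:decomp}. This degree is additive on products, because the associated graded ring is a polynomial ring over the domain $L[\delta]$. Hence $P$ has degree $0$, that is, $P\in L[\delta]$. The same argument applies to $Q$.
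\end{proof}

\section{Concluding Comments}\label{sec:comments}

\begin{itemize}
\item Theorem~\ref{thm:main} has no content when $S$ has finite dimension. In particular, we do not prove the finite-dimensional counterpart of Corollary~\ref{cor:freiman}. That would say that if $\dim S^2\le C\dim S$ in a function field, then $S$ spans a space of dimension $C^{O(1)}$ over a subfield of transcendence degree $O(\log C)$. Our method needs a non-zero point of the characteristic variety, and a space of finite dimension has none.

\item In Theorem~\ref{thm:main}, the field $E$ is generated by solutions of Hamilton--Jacobi equations, which may be transcendental over $L$. Theorem~\ref{thm:cauchy} shows that this can be avoided when $\gamma=0$. For a function field $L$, can the field of Corollary~\ref{cor:freiman} be chosen algebraic over $L$, at the cost of constant factors in the bounds?

\item Characteristic zero is used in Lemma~\ref{lem:stable} and in Gabber's theorem. In characteristic $p$ one would have to work with divided powers, and $h_S$ need no longer be a polynomial. We do not know the right analogue over the finite base fields of \cite{BSZ}.
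\end{itemize}

\end{document}
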